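\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,cite,hyperref}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sp}{Sp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Borg's inverse problem for higher-order differential equations:\\[0.2cm]
a number of spectra independent of the order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We ask how many spectra determine all $n-1$ coefficients of an ordinary differential equation of order $n$. In the known uniqueness theorems, this number grows with $n$. We prove that, for suitable two-point boundary conditions, two spectra suffice for every odd $n$ and five spectra suffice for every even $n$. The coefficients are piecewise analytic, and each piece is required to continue to a disk of radius $3n^2$. In particular, all piecewise polynomial coefficients are allowed. The break points and the point interactions located there are recovered as well. No self-adjointness, simplicity or separation of the spectra is assumed, and finitely many eigenvalues may be missing. We also prove that one spectrum is insufficient for every choice of two-point boundary conditions, so the result for odd orders is optimal. The method extracts the coefficients from exponentially small terms of the characteristic determinant.

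\vspace{0.5cm}

\section{Introduction} \label{sec:intr}

The subject of this paper is the equation
\begin{equation} \label{eqv}
\ell(y) := y^{(n)} + \sum_{k=0}^{n-2} p_k(x) y^{(k)} = \la y, \quad x \in (0,1),
\end{equation}
of order $n \ge 3$ with complex-valued coefficients $p_k$. We wish to find all these coefficients from eigenvalues alone, using as few boundary value problems as possible.

For $n = 2$, Borg's theorem \cite{Borg46} says that two spectra determine the potential. For higher orders, the theory begins with Leibenson \cite{Leib66}, who used the eigenvalues and the weight numbers of $n-1$ problems under a separation condition on their spectra. Baranova \cite{Bar72} studied the recovery from $4n-6$ spectra. Yurko proved uniqueness from $2n-2$ spectra under the separation condition \cite[Theorem~2.5.5]{Yur02}. He also proved unconditional uniqueness from the Weyl matrix, which is built of $n(n+1)/2-1$ characteristic functions. Bondarenko characterized the eigenvalues and weight numbers for the third-order equation with a distribution coefficient \cite{Bond23}. She then obtained solvability theorems for arbitrary order \cite{Bond24} and, recently, solvability and uniform stability for the problem by $2n-2$ spectra \cite{Bond26}.

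Fewer spectra are known to suffice when there are fewer unknown functions. For $n = 3,4,5$, equations with $\lfloor n/2 \rfloor$ unknown coefficients are determined by $\lfloor n/2 \rfloor + 1$ spectra under the separation condition \cite{GYB24, GYB25}. This problem goes back to Barcilon \cite{Barc74}. Two spectra determine a small potential in a two-term equation of even order \cite{GWYB25}. Analytic coefficients were treated by transformation operators in the works of Sakhnovich \cite{Sakh61} and Malamud \cite{Mal94}, and piecewise analytic ones by Yurko's method of standard models \cite[Section~4]{Yur00}. A uniqueness theorem for non-separated boundary conditions was derived from Baranova's results in \cite{SSA20}. In all the results known to us, including those for analytic coefficients, the number of given spectra or Weyl functions is at least the number of unknown coefficients.

Our aim is to show that this count is not a law. For every odd $n$, the spectra of \emph{two} problems of the form
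\begin{equation} \label{bc}
y(0) = 0, \qquad y^{(a)}(0) = \sum_{b=0}^{a} c_{ab}\, y^{(b)}(1), \quad a = \overline{1,n-1},
\end{equation}
determine all $n-1$ coefficients of \eqref{eqv} (Theorem~\ref{thm:odd}). Almost any two sets of constants $c_{ab}$ will do, and we also give an explicit choice. For every even $n$, five spectra suffice (Theorem~\ref{thm:even}). One spectrum never suffices (Theorem~\ref{thm:one}). The uniqueness theorems hold for piecewise analytic coefficients whose pieces continue to a sufficiently large disk. This class is narrower than the classes of \cite{Yur02, Bond23}. It is nevertheless dense in $L_1(0,1)$ and contains all step functions and splines, with no bound on the number of nodes or on the degrees.

The reason for this economy is as follows. For $\la = \rho^n$, the characteristic determinant is a combination of many exponentials $e^{v\rho}$ multiplied by series in $\rho^{-1}$. The classical asymptotics \cite{Nai68} see only the dominant exponentials. In our class, the series attached to every exponential is a spectral invariant, and the number of these series grows faster than the number of unknown functions. In spirit, this is close to the work of Eskin, Ralston and Trubowitz \cite{ERT84} on Schr\"odinger operators on tori, where analyticity allows one to extract the whole Floquet spectrum from the periodic one. Our auxiliary tools are standard: Nagumo norms \cite{Nag42}, the truncated Borel--Laplace transform \cite{Bal00}, and singular matrix pencils \cite{Gant59}. The proof of Theorem~\ref{thm:one} uses isospectral flows, as in \cite{PT87} for $n=2$, written in the matrix form of Drinfeld and Sokolov \cite{DS85}.

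Section~\ref{sec:main} contains the precise statements and an outline of the proof. Section~\ref{sec:char} shows that the spectrum determines a formal expansion of the characteristic function. Section~\ref{sec:lin} is devoted to the linearization of this expansion. The uniqueness theorems are proved in Section~\ref{sec:proof}, and the non-uniqueness theorem in Section~\ref{sec:one}. Section~\ref{sec:concl} lists the questions that remain open.

The following \textbf{notations} are fixed:
\begin{itemize}
\item $\om := \exp(2\pi \mathrm{i}/n)$.
\item Rows and columns of $(n \times n)$-matrices are numbered by $0, \dots, n-1$. The matrix units are $E_{ab}$. The diagonal part and the adjugate of $A$ are $\diag A$ and $\adj A$.
\item $Y := (y, y', \dots, y^{(n-1)})^T$, and $\mathbf e$ is the row $(1, \dots, 1)$.
\item A tilde marks the objects that belong to a second equation of the form \eqref{eqv}.
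\end{itemize}

\section{Main results} \label{sec:main}

Let $1 < R \le \infty$. An element $\mathcal T$ of the class $\mathcal A_R$ consists of:
\begin{enumerate}
\item a partition $0 = x_0 < x_1 < \dots < x_N = 1$, where $N \ge 1$ is arbitrary;
\item functions $p_0, \dots, p_{n-2}$ whose restrictions to each interval $(x_{\nu-1}, x_\nu)$ continue holomorphically to the disk $|x| < R$;
\item lower triangular matrices $G_1, \dots, G_{N-1}$ with unit diagonal.
\end{enumerate}
A solution for $\mathcal T$ satisfies \eqref{eqv} on each interval together with the matching conditions
$$
Y(x_\nu + 0) = G_\nu Y(x_\nu - 0), \quad \nu = \overline{1,N-1}.
$$
The choice $G_\nu = I$ gives the usual solutions of \eqref{eqv}. Other matrices describe point interactions, for instance, delta-functions in the coefficients. Inserting a new point with the matrix $I$ into the partition does not change $\mathcal T$. Hence any two elements of $\mathcal A_R$ can be written with the same partition.

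Define the matrix $T(\la)$ by the relation $Y(1) = T(\la) Y(0)$ for all solutions. It is entire in $\la$, of order at most $1/n$. Let $\mathcal C$ be the set of lower triangular matrices $C = [c_{ab}]$ with zero top row. The conditions \eqref{bc} read $Y(0) = C Y(1)$ with $C \in \mathcal C$. The spectrum $\Sp(C)$ of this problem is the set of zeros, counted with multiplicities, of the characteristic function
$$
\Delta_C(\la) := \det (I - C T(\la)).
$$
We write $\Sp(C) \doteq \widetilde{\Sp}(C)$ if the two spectra coincide after finitely many eigenvalues are removed from each of them.

We call a pair $C_1, C_2 \in \mathcal C$ \emph{admissible} in either of the following cases.

\smallskip

(a) For some transcendental number $\eps$, the two problems have the boundary conditions
\begin{align*}
C_1 \colon \quad & y(0) = 0, \quad y^{(a)}(0) = \eps (\om^a - 1) y^{(a)}(1), && a = \overline{1,n-1}, \\
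C_2 \colon \quad & y(0) = 0, \quad y^{(a)}(0) = 2\eps (\om^a - 1) y^{(a)}(1) + y^{(a-1)}(1), && a = \overline{1,n-1}.
\end{align*}

(b) The entries $c_{ab}$, $1 \le a \le n-1$, $0 \le b \le a$, of the two matrices are jointly algebraically independent over $\mathbb Q$.

\smallskip

Case (b) covers almost all complex pairs, and also almost all real pairs.

\begin{ip} \label{ip:main}
Given $\Sp(C_1)$ and $\Sp(C_2)$, find $\mathcal T \in \mathcal A_R$.
\end{ip}

Our principal result is the uniqueness theorem for this problem.

\begin{thm} \label{thm:odd}
Let $n \ge 3$ be odd, let $C_1, C_2$ be an admissible pair, and let $\mathcal T, \tilde{\mathcal T} \in \mathcal A_R$ with $R \ge 3n^2$. If
$$
\Sp(C_1) \doteq \widetilde{\Sp}(C_1), \qquad \Sp(C_2) \doteq \widetilde{\Sp}(C_2),
$$
then $\mathcal T = \tilde{\mathcal T}$.
\end{thm}

For example, take the equation $y''' + (\tau_1 y)' + \tau_1 y' + \tau_0 y = \la y$ of \cite{Bond23}, where $\tau_0 = \sigma_0'$ and the functions $\tau_1$, $\sigma_0$ are piecewise entire. Between the break points, $p_1 = 2\tau_1$ and $p_0 = \tau_1' + \sigma_0'$. Furthermore, $G_\nu = I - \gamma_\nu E_{20}$, where $\gamma_\nu$ is the jump of $\sigma_0 + \tau_1$ at $x_\nu$. So two spectra, without weight numbers, determine both $\tau_1$ and the distribution $\tau_0$.

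\begin{thm} \label{thm:even}
Let $n \ge 4$ be even, let $C_1, C_2$ be an admissible pair, and let $\mathcal T, \tilde{\mathcal T} \in \mathcal A_R$ with $R \ge 3n^2$. If $\Sp(C) \doteq \widetilde{\Sp}(C)$ for the five matrices
$$
C = C_1, \ 2C_1, \ 3C_1, \ C_2, \ 2C_2,
$$
then $\mathcal T = \tilde{\mathcal T}$.
\end{thm}

The next theorem concerns arbitrary two-point conditions, separated or not.

\begin{thm} \label{thm:one}
Let $1 < R < \infty$, and let $A$, $B$ be $(n \times n)$-matrices with $\operatorname{rank}[A, B] = n$. Then there are uncountably many equations \eqref{eqv}, with coefficients holomorphic in the disk $|x| < R$, that have one and the same spectrum (with multiplicities) under the conditions $A Y(0) + B Y(1) = 0$.
\end{thm}

Consequently, for odd $n$ and $3n^2 \le R < \infty$, the least number of spectra that determines every element of $\mathcal A_R$ is exactly two.

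The proof of Theorems~\ref{thm:odd} and~\ref{thm:even} has three stages. First, we attach to $\mathcal T$ formal matrix series in $\rho^{-1}$: a matrix $J_\nu$ for each break point and a matrix $K_s$ for each $C_s$. The spectrum determines a formal determinant composed of these matrices, up to a scalar factor. Second, we recover $J_\nu$ and $K_s$ from the formal determinants order by order. The same linear system arises at every order. In a limiting case, its unknowns are located at points of $n-1$ concentric regular polygons, and injectivity follows from elementary geometry. Third, we show that $K_1$ and $K_2$ determine the formal solution at $x = 1$, and then we recover the coefficients interval by interval.

\section{Characteristic function} \label{sec:char}

Throughout this section, $\mathcal T \in \mathcal A_R$, $R \ge 3n^2$, and $\la = \rho^n$. Put
$$
D := \diag(1, \rho, \dots, \rho^{n-1}), \quad F := [\om^{aj}]_{a,j=0}^{n-1}, \quad \Omega := \diag(1, \om, \dots, \om^{n-1}),
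$$
and $\hat A := F^{-1} D^{-1} A D F$ for any matrix $A$. If $A$ is constant and lower triangular, then $\hat A$ is a polynomial in $\rho^{-1}$ with the constant term $F^{-1} (\diag A) F$. The substitution $Y = DFW$ turns \eqref{eqv} into the system
\begin{equation} \label{sysW}
W' = (\rho \Omega + Q) W, \qquad Q = \sum_{j=1}^{n-1} \rho^{-j} Q_j(x) := -\sum_{k=0}^{n-2} \rho^{k+1-n} p_k(x) F^{-1} E_{n-1,k} F.
\end{equation}
The ansatz $W = U e^{\rho \Omega x}$ leads to the equation
\begin{equation} \label{eqU}
U' = \rho [\Omega, U] + Q U.
\end{equation}
By a \emph{formal solution} we mean a series $U = I + \sum_{m \ge 1} U_m(x) \rho^{-m}$ with holomorphic coefficients that satisfies \eqref{eqU}.

Put $M := 2n+2$. Let $\mathfrak G$ be the set of formal series $A = \sum_{m \ge 0} a_m \rho^{-m}$ whose Borel transform $\vv_A(t) := \sum_{m \ge 1} a_m t^{m-1}/(m-1)!$ has radius of convergence greater than $M$. For $A \in \mathfrak G$, define the function
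$$
A^\flat(\rho) := a_0 + \int_0^M \vv_A(t) e^{-\rho t} \, dt, \quad \rho > 0.
$$
All the estimates below refer to $\rho \to +\infty$. The map $A \mapsto A^\flat$ is linear. By Watson's lemma, $A$ is the asymptotic expansion of $A^\flat$. If $A$ is a polynomial in $\rho^{-1}$, then $A^\flat = A + O(e^{-M\rho})$.

Since $\vv_{AB} = a_0 \vv_B + b_0 \vv_A + \vv_A * \vv_B$, the set $\mathfrak G$ is a ring, and
\begin{equation} \label{mult}
A^\flat B^\flat - (AB)^\flat = \iint\limits_{0 \le s,t \le M, \ s+t > M} \vv_A(s) \vv_B(t) e^{-\rho(s+t)} \, ds \, dt = O(e^{-M\rho}).
\end{equation}
A matrix $A$ over $\mathfrak G$ with the constant term $I$ is invertible over $\mathfrak G$. Indeed, the $k$-th convolution power of $\vv_A$ is bounded by $c^k/(k-1)!$ in a disk of radius greater than $M$, so the Neumann series converges there. By \eqref{mult}, $(A^{-1})^\flat = (A^\flat)^{-1} + O(e^{-M\rho})$.

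\begin{lem} \label{lem:gev}
On each interval $[x_{\nu-1}, x_\nu]$, there is a formal solution $U^\nu$ such that
$$
\| U_m^\nu(x) \| + \| (U_m^\nu)'(x) \| \le c \, (m+1)! \, M_1^{-m}, \quad m \ge 0,
$$
with constants $c$ and $M_1 > M$ independent of $x$ and $m$. In particular, the entries of $U^\nu(x)$ and $(U^\nu)'(x)$ belong to $\mathfrak G$.
\end{lem}

\begin{proof}
Continue the coefficients from the given interval to the disk $|x| < R$, and omit the index $\nu$. Equation \eqref{eqU} means that
\begin{equation} \label{rec}
U_m' = [\Omega, U_{m+1}] + \sum_{j=1}^{n-1} Q_j U_{m-j}, \quad m \ge 0,
\end{equation}
where $U_0 = I$ and $U_m = 0$ for $m < 0$. The off-diagonal part of \eqref{rec} gives the off-diagonal part of $U_{m+1}$. The diagonal part of \eqref{rec} with the index $m+1$ expresses $\diag U_{m+1}'$ through $U_0, \dots, U_m$. We integrate it with the condition $\diag U_{m+1}(0) = 0$.

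Fix $r$ such that $2n^2 + 2n + 1 < r < 3n^2$. Consider the Nagumo norms
$$
\| f \|_m := \sup_{|x| < r} |f(x)| (r - |x|)^m,
$$
taking the maximum over the entries in the case of a matrix. Cauchy's estimate on the circle of radius $(r - |x|)/(m+1)$ gives $\| f' \|_{m+1} \le e(m+1) \| f \|_m$. Clearly, $\| f \|_{m+1} \le r \| f \|_m$ and $\| \int_0^x f \|_m \le r \| f \|_m$. Distinct roots of unity satisfy $|\om^j - \om^l| \ge 2 \sin (\pi/n) \ge 4/n$. Hence the numbers $u_m := \| U_m \|_m$ obey the inequality
$$
u_{m+1} \le \frac{e n}{4} (m+1) u_m + c \sum_{j=0}^{n-1} u_{m-j}.
$$
For $v_m := u_m/(n^m m!)$, this gives $v_{m+1} \le \bigl( \frac{e}{4} + \frac{c}{m+1} \bigr) \max_{j \le m} v_j$. As $e < 4$, the sequence $v_m$ is bounded. Since $r - |x| \ge r - 1$ on $[0,1]$, the claim holds with $M_1 = (r-1)/n > M$.
\end{proof}

Let $\mathscr E$ be the algebra of finite sums $\sum a_v z^v$, where $a_v, v \in \mathbb C$. Here the symbols $z^v$ are linearly independent, $z^v z^w = z^{v+w}$, and $z^0 = 1$. The symbol $z^v$ stands for $e^{v\rho}$. Put $Z^x := \diag(z^{x \om^j})_{j=0}^{n-1}$ and $Z := Z^1$. Define
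\begin{gather} \label{defT}
\mathfrak T_\nu := U^\nu(x_\nu) Z^{x_\nu - x_{\nu-1}} U^\nu(x_{\nu-1})^{-1}, \qquad
\mathfrak T := \mathfrak T_N \hat G_{N-1} \mathfrak T_{N-1} \cdots \hat G_1 \mathfrak T_1, \\ \label{defD}
\mathfrak D_C := \det(I - \hat C \mathfrak T) = \sum_v A_v z^v, \quad C \in \mathcal C.
\end{gather}
The last sum is finite, and $A_v \in \mathfrak G$. All the exponents in the entries of $\mathfrak T$ have modulus at most $1$, so $|v| \le n$ in \eqref{defD}. If $\mathfrak D_C$ is regarded as a series in $\rho^{-1}$ with coefficients in $\mathscr E$, then its constant term is
$$
\mathfrak D_C^0 := \det \bigl(I - F^{-1} (\diag C) F Z \bigr).
$$
This term does not depend on $\mathcal T$.

\begin{lem} \label{lem:exp}
$\Delta_C(\rho^n) = \sum_v A_v^\flat(\rho) e^{v\rho} + O(e^{-(n+1)\rho})$.
\end{lem}

\begin{proof}
Fix an interval of the partition, denote its length by $l$, and put $U = U^\nu$. After division by $\rho$, equation \eqref{eqU} is an identity over $\mathfrak G$. Apply the map $\flat$ to it. By Lemma~\ref{lem:gev} and \eqref{mult}, uniformly on the interval,
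$$
(U^\flat)' = \rho [\Omega, U^\flat] + Q U^\flat + O(\rho e^{-M\rho}), \qquad U^\flat = I + O(\rho^{-1}).
$$
Thus $U^\flat e^{\rho \Omega x}$ is a fundamental matrix of a system whose coefficient differs from $\rho\Omega + Q$ by $O(\rho e^{-M\rho})$. Since $\| \Omega \| = 1$, the transfer matrices of both systems over a subinterval of length $h$ are $O(e^{h\rho})$. By Duhamel's formula, the transfer matrix of \eqref{sysW} over the whole interval equals
$$
U^\flat(x_\nu) e^{\rho \Omega l} U^\flat(x_{\nu-1})^{-1} + O(\rho e^{(l - M)\rho}).
$$
Multiply these matrices, inserting the factors $\hat G_\nu$. We obtain an approximation of $\hat T(\rho^n) = O(e^\rho)$ with the error $O(\rho e^{(1-M)\rho})$. This gives an approximation of $\Delta_C = \det(I - \hat C \hat T)$ with the error $O(\rho e^{(n-M)\rho})$. Expand the approximate determinant in the same way as in \eqref{defD}. By \eqref{mult}, the coefficient at $e^{v\rho}$ is $A_v^\flat + O(e^{-M\rho})$. It remains to recall that $|v| \le n$ and $M = 2n+2$.
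\end{proof}

The remainder in Lemma~\ref{lem:exp} is smaller than every exponential in the sum. This is the purpose of the condition $R \ge 3n^2$.

\begin{lem} \label{lem:formal}
Suppose that $\mathfrak D_C^0 \ne 0$ and $\Sp(C) \doteq \widetilde{\Sp}(C)$. Then $\tilde{\mathfrak D}_C = q \, \mathfrak D_C$ for a scalar formal series $q = 1 + O(\rho^{-1})$.
\end{lem}

\begin{proof}
We first show that, for a finite family $B_v \in \mathfrak G$ with $|v| \le n$,
\begin{equation} \label{sep}
\sum_v B_v^\flat(\rho) e^{v\rho} = O(e^{-(n+1)\rho}) \quad \Longrightarrow \quad B_v = 0 \ \text{ for all } v.
\end{equation}
Assume the contrary. The zero series can be dropped, since $0^\flat = 0$. Let $\beta \ge -n$ be the largest real part of the remaining exponents. Let $m$ be the least index such that some $B_v$ with $\operatorname{Re} v = \beta$ has a non-zero coefficient $b_{v,m}$ at $\rho^{-m}$. Multiplying the sum by $\rho^m e^{-\beta\rho}$, we find that
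$$
\sum_{\operatorname{Re} v = \beta} b_{v,m} e^{\mathrm{i} \rho \operatorname{Im} v} \to 0, \quad \rho \to +\infty.
$$
But the mean square of this function is $\sum |b_{v,m}|^2 > 0$. This proves \eqref{sep}.

By \eqref{sep} and Lemma~\ref{lem:exp}, neither $\Delta_C$ nor $\tilde \Delta_C$ vanishes identically. Their orders are less than $1$, so Hadamard's theorem gives $a(\la) \Delta_C(\la) = b(\la) \tilde \Delta_C(\la)$ with non-zero polynomials $a$ and $b$. Dividing by a power of $\la$, we may assume that $a$ and $b$ are polynomials in $\rho^{-1}$. By Lemma~\ref{lem:exp} and \eqref{mult}, the series $B_v = a A_v - b \tilde A_v$ satisfy the hypothesis of \eqref{sep}. Hence $a \mathfrak D_C = b \tilde{\mathfrak D}_C$. The two formal determinants have the same non-zero constant term. Therefore $a$ and $b$ have the same lowest term, and $q = a/b$ has the required form.
\end{proof}

\section{Linearized problem} \label{sec:lin}

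Fix a partition and an admissible pair $C_1, C_2$. Theorems~\ref{thm:odd} and~\ref{thm:even} use the matrices $t C_s$ with $(s,t) \in \mathcal S$, where
$$
\mathcal S := \begin{cases}
\{ (1,1), (2,1) \} & \text{for odd } n, \\
\{ (1,1), (1,2), (1,3), (2,1), (2,2) \} & \text{for even } n.
\end{cases}
$$
Put $K_s^0 := F^{-1} (\diag C_s) F$. For constant matrices $K$, $X$ and $H = (H_1, \dots, H_{N-1})$, define
\begin{equation} \label{defL}
\mathscr L(K; X, H) := \tr \Bigl[ \adj(I - KZ) \Bigl( XZ + K \sum_{\nu=1}^{N-1} Z^{1-x_\nu} H_\nu Z^{x_\nu} \Bigr) \Bigr] \in \mathscr E.
\end{equation}
The following lemma is the core of the paper.

\begin{lem} \label{lem:lin}
Let constant matrices $X_1$, $X_2$, $H_\nu$ and numbers $\varkappa_{st}$ satisfy $\mathbf e X_s = 0$, $\diag H_\nu = 0$, and
\begin{equation} \label{lin}
\mathscr L(t K_s^0; t X_s, H) + \varkappa_{st} \det(I - t K_s^0 Z) = 0, \quad (s,t) \in \mathcal S.
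\end{equation}
Then all $X_s$, $H_\nu$ and $\varkappa_{st}$ vanish. In particular, $\mathfrak D^0_{tC_s} \ne 0$ for $(s,t) \in \mathcal S$.
\end{lem}

Its proof rests on a geometric fact. Until the end of this section, the index $j$ and the indices of matrix entries are taken modulo $n$. Put
$$
\sigma_{j,L} := \om^j + \om^{j+1} + \dots + \om^{j+L-1} = r_L \exp \frac{\pi \mathrm{i} (2j + L - 1)}{n}, \qquad r_L := \frac{\sin(\pi L/n)}{\sin(\pi/n)}.
$$
In particular, $\sigma_{j,0} = \sigma_{j,n} = 0$. For $L = \overline{1,n-1}$, let $\Pi_L$ be the boundary of the regular $n$-gon with the vertices $\sigma_{0,L}, \dots, \sigma_{n-1,L}$. None of these curves contains the origin.

\begin{lem} \label{lem:poly}
For odd $n$, the polygon $\Pi_L$ meets no other polygon except $\Pi_{n-L}$, and its vertices do not lie on $\Pi_{n-L}$. For even $n$, the indices of the polygons passing through a given point lie either in a set $\{ L, n-L \}$ or in $\{ \frac n2 - 1, \frac n2, \frac n2 + 1 \}$, and each point is a vertex of at most two polygons.
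\end{lem}

\begin{proof}
On $\Pi_L$ we have $r_L \cos(\pi/n) \le |v| \le r_L$, and $|v| = r_L$ only at the vertices. Write $r_L = \cos \theta_L / \sin(\pi/n)$ with $\theta_L := \pi |n - 2L|/(2n) \in [0, \pi/2)$. The equality $\theta_{L'} = \theta_L$ means that $L' \in \{ L, n-L \}$. If $\theta_{L'} > \theta_L$, then $\theta_{L'} \ge \theta_L + \pi/n$, and so
$$
\cos \theta_{L'} \le \cos(\theta_L + \pi/n) \le \cos \theta_L \cos(\pi/n).
$$
In this case, $\Pi_{L'}$ can meet $\Pi_L$ only if both inequalities are equalities. This means that $L = n/2$ and $L' = n/2 \pm 1$.

Finally, let $n$ be odd. A vertex of $\Pi_L$ lying on $\Pi_{n-L}$ would be a vertex of $\Pi_{n-L}$, because $r_L = r_{n-L}$. This is impossible, since the arguments of the vertices of these two polygons differ by odd multiples of $\pi/n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
\textsc{Step 1.} We write out \eqref{lin} in case (a). Let $S$ be the cyclic shift with the entries $S_{j+1,j} = 1$. Then $\Omega F = F S$, and hence
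$$
t K_s^0 = \eta (S - I), \qquad \eta := s t \eps.
$$
Put $w_j := 1 + \eta z^{\om^j}$ and $W_{j,L} := w_{j+L} w_{j+L+1} \cdots w_{j+n-1}$ for $0 \le L \le n$, so that $W_{j,n} = 1$. The only non-zero entries of $A := I - \eta(S - I)Z$ are $A_{jj} = w_j$ and $A_{j+1,j} = -\eta z^{\om^j}$. Therefore
$$
\det A = W_{0,0} - \eta^n, \qquad (\adj A)_{j+L,j} = \eta^L z^{\sigma_{j,L}} W_{j,L+1}, \quad L = \overline{0,n-1}.
$$
The second formula is checked by multiplication by $A$. Setting $X' := X_s/(s\eps)$, we get
\begin{equation} \label{termX}
\tr (\adj A \cdot t X_s Z) = \sum_{L=1}^{n} \sum_j \eta^L X'_{j,j+L-1} \, z^{\sigma_{j,L}} W_{j,L}.
\end{equation}
The condition $\mathbf e X' = 0$ expresses the entries $X'_{j,j-1}$, one in each column, through the remaining entries. In particular, the part of \eqref{termX} with $L = n$ equals $-\eta^n \sum_{L=1}^{n-1} \sum_j X'_{j,j+L-1}$.

Next, $\adj A \cdot t K_s^0 Z = \adj A - (\det A) I$ and $\diag H_\nu = 0$. So the contribution of $H_\nu$ to \eqref{lin} is
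$$
\tr (\adj A \cdot Z^{-x_\nu} H_\nu Z^{x_\nu}) = \sum_{L=1}^{n-1} \sum_j \eta^L (H_\nu)_{j,j+L} \, z^{\sigma_{j,L}^\nu} W_{j,L+1},
$$
where
$$
\sigma_{j,L}^\nu := \sigma_{j,L} + x_\nu (\om^{j+L} - \om^j) = (1 - x_\nu) \sigma_{j,L} + x_\nu \sigma_{j+1,L}.
$$
Thus $\sigma_{j,L}^\nu$ is an interior point of a side of $\Pi_L$. As independent unknowns, take $\varkappa_{st}$ and
$$
\xi^s_{j,L} := \frac{\eps^{L-1}}{s} (X_s)_{j,j+L-1}, \qquad h^\nu_{j,L} := \eps^L (H_\nu)_{j,j+L}, \qquad L = \overline{1,n-1}.
$$
Then \eqref{lin} becomes
\begin{multline} \label{lineps}
\sum_{L=1}^{n-1} (st)^L \sum_j \Bigl( \xi^s_{j,L} \bigl( z^{\sigma_{j,L}} W_{j,L} - \eta^{n-L} \bigr) + \sum_\nu h^\nu_{j,L} z^{\sigma^\nu_{j,L}} W_{j,L+1} \Bigr) \\
+ \varkappa_{st} (W_{0,0} - \eta^n) = 0, \quad (s,t) \in \mathcal S.
\end{multline}
Collecting the coefficients at the symbols $z^v$, we obtain a finite linear system whose matrix has entries in $\mathbb Z[\eps]$.

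\smallskip

\textsc{Step 2.} We show that this matrix is injective at $\eps = 0$. There \eqref{lineps} takes the form
\begin{equation} \label{lin0}
\varkappa_{st} + \sum_{L=1}^{n-1} (st)^L \mu_{s,L} = 0, \qquad
\mu_{s,L} := \sum_j \Bigl( \xi^s_{j,L} z^{\sigma_{j,L}} + \sum_\nu h^\nu_{j,L} z^{\sigma^\nu_{j,L}} \Bigr).
\end{equation}
The exponents in $\mu_{s,L}$ are pairwise distinct points of $\Pi_L$. The coefficient at $z^0$ gives $\varkappa_{st} = 0$. It remains to prove that all $\mu_{s,L}$ vanish. We examine the coefficient at each $z^v$, using Lemma~\ref{lem:poly}.

Let $n$ be odd. A vertex lies on one polygon only, so all $\xi^s_{j,L}$ vanish. Consequently, $\mu_{1,L} = \mu_{2,L}$. Any other point $v$ lies on at most two polygons $\Pi_L$ and $\Pi_{n-L}$. The coefficients $h$ and $h'$ of $\mu_{1,L}$ and $\mu_{1,n-L}$ at $z^v$ satisfy
$$
h + h' = 0, \qquad 2^L h + 2^{n-L} h' = 0.
$$
Since $L \ne n - L$, we get $h = h' = 0$.

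Let $n$ be even, and first take $s = 1$. If $v$ lies on at most two polygons, then the equations with $t = 1,2$ show in the same way that the coefficients of all $\mu_{1,L}$ at $z^v$ vanish. If $v$ lies on three polygons, then their indices are consecutive, and the equations with $t = 1,2,3$ form a non-singular Vandermonde system. Hence all $\xi^1_{j,L}$ and $h^\nu_{j,L}$ vanish. Now $\mu_{2,L}$ involves only vertices, and each point is a vertex of at most two polygons. So the two equations with $s = 2$ give $\xi^2_{j,L} = 0$.

\smallskip

\textsc{Step 3.} By Step~2, some minor of the system \eqref{lineps}, of size equal to the number of unknowns, is a non-zero polynomial in $\eps$ with integer coefficients. It does not vanish at a transcendental number. This proves the lemma in case (a).

For general $C_1, C_2 \in \mathcal C$, write \eqref{lin} as a linear system for $\varkappa_{st}$ and the independent entries of $X_s$ and $H_\nu$. The entries of its matrix are polynomials in the diagonal entries of $C_1$ and $C_2$, with coefficients in $\mathbb Q(\om)$. By case (a), some minor of full size is a non-zero polynomial. Numbers that are algebraically independent over $\mathbb Q$ remain so over $\mathbb Q(\om)$. Hence this minor does not vanish in case (b).
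\end{proof}

The minors in Step~3 depend on the partition, but the definition of an admissible pair does not. This is why the break points may be unknown.

\section{Proofs of Theorems~\ref{thm:odd} and~\ref{thm:even}} \label{sec:proof}

Let $\mathcal T$ and $\tilde{\mathcal T}$ satisfy the hypothesis of one of these theorems. Write them with a common partition. Define the formal series
\begin{equation} \label{defJK}
J_\nu := U^{\nu+1}(x_\nu)^{-1} \hat G_\nu U^\nu(x_\nu), \qquad K_s := U^1(0)^{-1} \hat C_s U^N(1).
\end{equation}
Their constant terms are $I$ and $K_s^0$, respectively. By \eqref{defT} and \eqref{defD},
\begin{equation} \label{DJK}
\mathfrak D_{tC_s} = \det \bigl( I - t K_s Z^{x_N - x_{N-1}} J_{N-1} Z^{x_{N-1} - x_{N-2}} \cdots J_1 Z^{x_1} \bigr).
\end{equation}

A formal solution may be multiplied on the right by a diagonal series $I + O(\rho^{-1})$ independent of $x$. This does not change the matrices \eqref{defT}. Using this freedom successively for $U^1, U^2, \dots, U^N$, we achieve
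$$
\mathbf e \, U^1(0) = \mathbf e, \qquad \diag J_\nu = I, \quad \nu = \overline{1,N-1}.
$$
The row $\mathbf e$ is the top row of $F$, and the top row of $C_s$ is zero. Hence $\mathbf e \hat C_s = 0$, and therefore $\mathbf e K_s = 0$. We normalize the formal solutions for $\tilde{\mathcal T}$ in the same way.

\begin{lem} \label{lem:JK}
$\tilde J_\nu = J_\nu$ for $\nu = \overline{1,N-1}$, and $\tilde K_s = K_s$ for $s = 1,2$.
\end{lem}

\begin{proof}
Lemmas~\ref{lem:formal} and~\ref{lem:lin} give scalar series $q_{st} = 1 + O(\rho^{-1})$ such that
\begin{equation} \label{difD}
\tilde{\mathfrak D}_{tC_s} - \mathfrak D_{tC_s} = (q_{st} - 1) \mathfrak D_{tC_s}, \quad (s,t) \in \mathcal S.
\end{equation}
Suppose that some of the series $\tilde K_s - K_s$, $\tilde J_\nu - J_\nu$, $q_{st} - 1$ are non-zero. Let $m \ge 1$ be the least index such that $\rho^{-m}$ occurs in one of them. Denote their coefficients at $\rho^{-m}$ by $X_s$, $H_\nu$, $\varkappa_{st}$. Our normalization gives $\mathbf e X_s = 0$ and $\diag H_\nu = 0$.

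By \eqref{DJK} and Jacobi's formula for the differential of a determinant, the coefficient at $\rho^{-m}$ on the left of \eqref{difD} is $-\mathscr L(tK_s^0; tX_s, H)$. On the right, it is $\varkappa_{st} \det(I - tK_s^0 Z)$. Thus \eqref{lin} holds, and Lemma~\ref{lem:lin} contradicts the choice of $m$.
\end{proof}

So far, only the diagonal entries of $C_1$ and $C_2$ have mattered. The other entries are used in the next lemma.

\begin{lem} \label{lem:kron}
$\tilde U^N(1) = f \, U^N(1)$ for a scalar formal series $f = 1 + O(\rho^{-1})$.
\end{lem}

\begin{proof}
Let $u$ be an indeterminate. Delete the zero top row of $C_2 + uC_1$. Let $k(u)$ be the column of the signed maximal minors of the remaining matrix, so that $(C_2 + uC_1) k(u) = 0$.

The entries of $k(u)$ form a basis in the space of polynomials of degree at most $n-1$. Indeed, in case (a), the minor without the column $j$ equals $\prod_{a = j+1}^{n-1} (u+2) \eps (\om^a - 1)$ and has degree $n-1-j$. The basis property means that a certain polynomial in the entries of $C_1$, $C_2$ with integer coefficients does not vanish. So it also holds in case (b).

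Over the field $\mathbb F := \mathbb C((\rho^{-1}))$ of formal Laurent series, put
$$
V_0 := D F U^1(0), \quad V_1 := D F U^N(1), \quad P_0 := \tilde V_0 V_0^{-1}, \quad P_1 := \tilde V_1 V_1^{-1}.
$$
Then $K_s = V_0^{-1} C_s V_1$, so Lemma~\ref{lem:JK} gives $C_s P_1 = P_0 C_s$ for $s = 1,2$. Hence $P_1 k(u)$ belongs to the kernel of $C_2 + uC_1$. This kernel is one-dimensional over $\mathbb F(u)$, and so $P_1 k(u) = f k(u)$ with $f \in \mathbb F(u)$.

It follows that multiplication by $f$ maps the polynomials over $\mathbb F$ of degree at most $n-1$ to polynomials of degree at most $n-1$. Applying it to $1$ and to $u^{n-1}$, we see that $f \in \mathbb F$. Since the entries of $k(u)$ are linearly independent over $\mathbb F$, we conclude that $P_1 = fI$. This is the required equality, and the constant terms of its two sides give $f = 1 + O(\rho^{-1})$.
\end{proof}

The last lemma recovers Taylor coefficients one after another. This is the principle of the method of standard models \cite[Section~4]{Yur00}, here applied to formal solutions.

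\begin{lem} \label{lem:jets}
Let $U$ and $\tilde U$ be formal solutions for coefficients $p_k$ and $\tilde p_k$ holomorphic in a disk. Suppose that $\tilde U(x_*) = \hat g \, U(x_*)$ at some point $x_*$ of the disk, where $g$ is a constant lower triangular matrix with unit diagonal. Then $g = I$, $\tilde U \equiv U$, and $\tilde p_k \equiv p_k$ for all $k$.
\end{lem}

\begin{proof}
By \eqref{eqU}, the series $\Psi := \tilde U U^{-1} - I$ satisfies
\begin{equation} \label{eqPsi}
\Psi' = \rho [\Omega, \Psi] + (\tilde Q - Q) + \tilde Q \Psi - \Psi Q, \qquad \Psi(x_*) = \hat g - I.
\end{equation}
Thus it suffices to prove that $\Psi = 0$. Expand all the series in powers of $\rho^{-1}$ and $\xi := x - x_*$, and give the monomial $\xi^d \rho^{-m}$ the weight $d + m$. Suppose that $\Psi \ne 0$. Let $\Psi_w$ be its non-zero homogeneous part of the least weight $w \ge 1$. The terms of weight $w-1$ in \eqref{eqPsi} give
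\begin{equation} \label{eqw}
\Psi_w' = \rho [\Omega, \Psi_w] - \sum_k b_k \frac{\xi^{w-n+k}}{(w-n+k)!} \rho^{k+1-n} F^{-1} E_{n-1,k} F,
\end{equation}
where $b_k := (\tilde p_k - p_k)^{(w-n+k)}(x_*)$ and $\max(0, n-w) \le k \le n-2$.

Put $\rho = 1$ and $\zeta := \om^j$, where $1 \le j \le n-1$. The entry $\psi$ of $\Psi_w$ at the position $(j,0)$ is a polynomial in $\xi$, and
$$
\psi' = (\zeta - 1) \psi - \frac{\zeta}{n} \sum_k b_k \frac{\xi^{w-n+k}}{(w-n+k)!}.
$$
This equation has only one polynomial solution, whose value at $\xi = 0$ is
$$
\psi(0) = \frac{\zeta}{n} \sum_k b_k (\zeta - 1)^{n-1-w-k}.
$$
On the other hand, the initial condition in \eqref{eqPsi} gives $\psi(0) = \frac{\zeta}{n} \sum_{a=w}^{n-1} g_{a,a-w} \zeta^{n-1-a}$. Therefore
$$
\sum_k b_k (\zeta - 1)^{n-1-w-k} - \sum_{a=w}^{n-1} g_{a,a-w} \zeta^{n-1-a} = 0, \quad \zeta = \om, \om^2, \dots, \om^{n-1}.
$$
After multiplication by $(\zeta - 1)^{w-1}$, the left-hand side is a polynomial in $\zeta$ of degree at most $n-2$. It has $n-1$ zeros, so it vanishes identically. The first sum contains only negative powers of $\zeta - 1$, and the second sum is a polynomial. Hence all $b_k$ and all $g_{a,a-w}$ vanish. Now \eqref{eqw} is a homogeneous equation with zero initial value. Thus $\Psi_w = 0$, a contradiction.
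\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:odd} and~\ref{thm:even}]
By Lemma~\ref{lem:kron}, we can apply Lemma~\ref{lem:jets} to $f U^N$ and $\tilde U^N$ with $x_* = 1$ and $g = I$. We find that $\tilde p_k = p_k$ on the last interval and $\tilde U^N \equiv f U^N$.

Suppose that $\tilde U^{\nu+1} \equiv f U^{\nu+1}$ for some $\nu \ge 1$. Then \eqref{defJK} and the equality $\tilde J_\nu = J_\nu$ imply
$$
\tilde U^\nu(x_\nu) = \hat g \, f U^\nu(x_\nu), \qquad g := \tilde G_\nu^{-1} G_\nu.
$$
By Lemma~\ref{lem:jets}, $\tilde G_\nu = G_\nu$, $\tilde p_k = p_k$ on $(x_{\nu-1}, x_\nu)$, and $\tilde U^\nu \equiv f U^\nu$. Downward induction on $\nu$ gives $\mathcal T = \tilde{\mathcal T}$.
\end{proof}

\section{Case of one spectrum} \label{sec:one}

Here we prove Theorem~\ref{thm:one} by deforming the expression $\ell_\alpha := \partial^n + \alpha x$, where $\partial = d/dx$ and $\alpha \ne 0$. Put
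$$
E := E_{n-1,0}, \qquad \Lambda(\la) := \sum_{a=0}^{n-2} E_{a,a+1} + \la E, \qquad q^0(x) := -\alpha x E.
$$
The equation $\ell_\alpha(y) = \la y$ is equivalent to $Y' = (\Lambda(\la) + q^0) Y$. We need a form of the well-known fact that only polynomials in $\ell_\alpha$ commute with $\ell_\alpha$.

\begin{lem} \label{lem:airy}
Let a matrix $H(x,\la)$, holomorphic in $|x| < R$ and polynomial in $\la$, satisfy $H' = [\Lambda(\la) + q^0, H]$. Then $H$ is a scalar matrix.
\end{lem}

\begin{proof}
Multiplication by $H$ maps solutions of the system to solutions. Write the top row of $H$ as $H_{0b} = \sum_j h_{bj}(x) \la^j$. The differential operator $\mathcal M := \sum_{b,j} h_{bj}(x) \partial^b \ell_\alpha^j$ preserves $\ker(\ell_\alpha - \la)$ for every $\la$. So $[\ell_\alpha, \mathcal M]$ has an infinite-dimensional kernel and therefore vanishes.

Let $\mathcal M = \sum_j m_j(x) \partial^j$. The coefficient at $\partial^{n-1+j}$ in $[\ell_\alpha, \mathcal M]$ is $n m_j'$ plus a constant-coefficient combination of the functions $m_l$, $l > j$, and their derivatives. By downward induction, all $m_j$ are polynomials.

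The substitution $x \mapsto \ell_\alpha/\alpha$, $\partial \mapsto \partial$ is an automorphism of the algebra of differential operators with polynomial coefficients. Hence $\mathcal M$ can be uniquely written as $\sum_j f_j(\ell_\alpha) \partial^j$ with polynomials $f_j$. Then
$$
0 = [\ell_\alpha, \mathcal M] = -\alpha \sum_j j f_j(\ell_\alpha) \partial^{j-1},
$$
and so $\mathcal M = f_0(\ell_\alpha)$. For each solution $Y$, the solutions $HY$ and $f_0(\la) Y$ have the same top entry and thus coincide. Consequently, $H = f_0(\la) I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If $A = 0$ or $B = 0$, then the spectrum is always empty. If the characteristic function $\det(A + BT(\la))$ of $\ell_\alpha$ vanishes identically for all $\alpha \ne 0$, then these expressions form the required family. So let $A \ne 0$, $B \ne 0$, and fix $\alpha \ne 0$ for which the characteristic function is not identically zero.

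\smallskip

\textsc{Step 1. Isospectral flows.} Let $\mathfrak B$ be the Banach space of lower triangular traceless matrix functions that are bounded and holomorphic in $|x| < R$. For $q \in \mathfrak B$, let $\Phi(x,\la)$ solve $\Phi' = (\Lambda(\la) + q) \Phi$ with $\Phi(0,\la) = I$. Put $T(\la) := \Phi(1,\la)$ and $\Delta(\la; q) := \det(A + BT(\la))$. If $\Delta(\mu; q^0) \ne 0$, then for $q$ close to $q^0$ we define
$$
P_\mu(x) := \Phi(x,\mu) (A + BT(\mu))^{-1} A \, \Phi(x,\mu)^{-1}, \qquad \mathcal X_\mu(q) := [P_\mu, E].
$$
The commutator $[P_\mu, E]$ is traceless and is supported in the first column and the last row. Thus $\mathcal X_\mu$ is a holomorphic vector field in a neighborhood of $q^0$ in $\mathfrak B$. We have
\begin{equation} \label{lax}
P_\mu' - [\Lambda(\la) + q, P_\mu] = (\la - \mu) \mathcal X_\mu(q).
\end{equation}
Hence the derivative of $T(\la)$ along $\mathcal X_\mu$ is
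$$
\delta T = T \int_0^1 \Phi^{-1} \mathcal X_\mu \Phi \, dx = \frac{P_\mu(1) T - T P_\mu(0)}{\la - \mu}.
$$
Put $\Gamma := A (A + BT(\mu))^{-1}$. Then
$$
A P_\mu(0) = \Gamma A, \qquad B P_\mu(1) = (I - \Gamma) A \, T(\mu)^{-1} = \Gamma B,
$$
and therefore
$$
(\la - \mu) \, \delta (A + BT) = \Gamma (A + BT) - (A + BT) P_\mu(0).
$$
Since $\tr \Gamma = \tr P_\mu(0)$, the local flow of $\mathcal X_\mu$ preserves $\Delta(\la; q)$ for all $\la$.

\smallskip

\textsc{Step 2. Choice of the points.} For $q = q^0$, the matrix $P_\mu(0)$ is non-scalar for infinitely many $\mu$. Otherwise $A = c(\mu)(A + BT(\mu))$ on an open set, with a scalar $c(\mu)$. Here $c(\mu) \ne 0, 1$, because $A \ne 0$ and $B \ne 0$. Then $A$ and $B$ are invertible, and $T(\mu)$ is a scalar multiple of $B^{-1}A$. As $\det T = 1$, the matrix $T$ is constant. This is false, since \eqref{sysW} and Duhamel's formula give $\tr T(\rho^n) \sim e^\rho$ as $\rho \to +\infty$.

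Choose $n^2$ distinct points $\mu_j$ with non-scalar $P_{\mu_j}(0)$. Apply to $q^0$ the flows of the fields $\mathcal X_{\mu_j}$ one after another, with small complex times $t_j$. We obtain a holomorphic family $q_t$, $t \in \mathbb C^{n^2}$, such that $\Delta(\la; q_t) = \Delta(\la; q^0)$.

\smallskip

\textsc{Step 3. Return to scalar equations.} Let $y$ be the top entry of a solution $V$ of the system $V' = (\Lambda(\la) + q_t) V$. Successive differentiation gives $Y = g_t V$. Here $g_t$ is lower triangular with unit diagonal and does not depend on $\la$, and its entries are polynomials in the entries of $q_t$ and their derivatives. One more differentiation gives
\begin{equation} \label{gauge}
g_t' + g_t (\Lambda(\la) + q_t) = \Bigl( \Lambda(\la) - \sum_{k=0}^{n-2} p_{k,t} E_{n-1,k} \Bigr) g_t,
\end{equation}
with functions $p_{k,t}$ holomorphic in $|x| < R$. The term with $k = n-1$ is absent because $\tr q_t = 0$. At $t = 0$, we have $g_t = I$.

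The conditions $g_t(0) = g_t(1) = I$ amount to $n(n-1)$ holomorphic equations in $n^2$ variables, and $t = 0$ satisfies them. So they define an analytic set of dimension at least $n$ at the origin. For $t$ in this set, equation \eqref{eqv} with the coefficients $p_{k,t}$ has the characteristic function $\Delta(\la; q^0)$.

It remains to show that the map $t \mapsto (p_{k,t})_{k=0}^{n-2}$ is injective near $t = 0$. For this, it suffices that its differential at $0$ be injective. Suppose that the differential annihilates a vector $(c_j)$, and let $\gamma$ be the derivative of $g_t$ in this direction. Differentiating \eqref{gauge}, we obtain
$$
\gamma' - [\Lambda(\la) + q^0, \gamma] = -\sum_j c_j \mathcal X_{\mu_j}(q^0).
$$
Together with \eqref{lax}, this shows that the matrix
$$
H := \Bigl( \gamma + \sum_j \frac{c_j P_{\mu_j}}{\la - \mu_j} \Bigr) \prod_j (\la - \mu_j)
$$
satisfies the hypothesis of Lemma~\ref{lem:airy}. Putting $\la = \mu_j$, we see that $c_j P_{\mu_j}$ is scalar. Hence all $c_j$ vanish.
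\end{proof}

\section{Conclusion} \label{sec:concl}

In the class $\mathcal A_R$ with $R \ge 3n^2$, the number of spectra needed to determine an equation of order $n$ is bounded independently of $n$. Two spectra suffice for odd $n$, and this is optimal for every finite $R \ge 3n^2$. Five spectra suffice for even $n$. Several questions are not settled here.

The large disk of analyticity enters only through Lemma~\ref{lem:gev}, but our method depends on it. For coefficients that are merely integrable, smooth, or analytic in a thin neighborhood of $[0,1]$, the remainder can exceed the subdominant exponentials. We make no uniqueness claim for these classes, and we have not tried to optimize the radius $3n^2$.

For even $n$, the polygons $\Pi_L$ and $\Pi_{n-L}$ coincide, which is why the proof needs additional spectra. We do not know whether the number five can be reduced. It would also be interesting to obtain similar theorems for separated boundary conditions.

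Finally, our theorems concern uniqueness only. The proof uses exponentially small terms, so stability estimates of the kind obtained in \cite{Bond26} should not be expected. A description of all the pairs of spectra arising from $\mathcal A_R$ remains open. By Theorem~\ref{thm:odd}, changing even one eigenvalue of such a pair produces a pair that corresponds to no element of $\mathcal A_R$. Hence this description has to be quite different from the solvability conditions in \cite{Bond23, Bond24}.

\end{document}
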